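\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\arccot}{arccot}

\begin{document}
\title[Limit cycles of the forced saturation equation]
{The sinusoidally forced saturation equation has at most seven limit cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The equation $x'=-ax+(a+b)\sat(x)+\mu\cos t$, with $a,b,\mu>0$, is the basic piecewise
linear model of a periodically driven bistable system. It was conjectured to have at most
five limit cycles, until an example with seven was recently found. We prove that it never
has more than seven periodic solutions. We also determine the maximum for each value of the
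ratio of the slopes: it is five if $a/b\le 1$ and seven if $a/b>1$. The proof reduces the
problem to counting the 2-cycles of a convex decreasing map, and uses no computer assistance.
\end{abstract}
\maketitle

\section{Introduction}
We study the number of periodic solutions of the scalar equation
\begin{equation}\label{eq:main}
 x'=-a\,x+(a+b)\sat(x)+\mu\cos t\,,\qquad a,b,\mu>0\,,
\end{equation}
where $\sat(x):=\max(-1,\min(x,1))$. The nonlinearity is odd, convex for $x\le0$ and
concave for $x\ge0$. Its slope is $b$ in the middle zone $|x|\le1$ and $-a$ in the two
outer zones. The choice of signs is no restriction: if the two slopes do not have
opposite signs there is at most one limit cycle (see \cite[Section 3]{bcfo}), and reversing
time changes both signs. Equation \eqref{eq:main} gives the flow on the invariant cylinders
of the observable and non-controllable symmetric piecewise linear systems in dimension three
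with a shared pair of imaginary eigenvalues (see \cite{bcfo}). It is also the piecewise linear
counterpart of the mean-field equation for an Ising magnet in an oscillating field, studied by
Tom\'e and de Oliveira \cite{to}.

For a cubic nonlinearity, there are at most three periodic solutions: see Pliss \cite{pliss}.
For a piecewise linear one with two zones and sinusoidal forcing, there are at most two limit
cycles: see Carmona et al.~\cite{cfpt}. Sigmoidal nonlinearities allow more.
Berkolaiko and Grinfeld \cite{bg} proved that the mean-field Ising equation can have five
periodic solutions. They conjectured that five is the maximum for bistable equations with
sinusoidal forcing, and pointed out the case $a=b$ of \eqref{eq:main} as another one in which
five occur. The bound five was also conjectured specifically for \eqref{eq:main}, as reported by
Bravo et al.~\cite{bcfo}. These authors used Khovanski\u{\i}'s theory to prove that the number of
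limit cycles is bounded independently of the parameters, and Melnikov theory to find regimes with
one, three and five limit cycles. Hu and Chen \cite{hc} then disproved the conjecture: by means of
interval arithmetic, they showed that there are at least seven limit cycles for
$(a,b,\mu)=(9,\,3/2,\,1.81363)$. So, the maximum was known to be at least seven, while the only
upper bound we are aware of was the one coming from Khovanski\u{\i}'s general estimate.

We solve this problem. Equation \eqref{eq:main} has at most seven periodic solutions for all
$a,b,\mu>0$ (Theorem \ref{th:seven}). It has at most five if $a\le\max(b,\sqrt5)$
(Theorem \ref{th:five}), so that the conjectured bound holds in this range, which includes
the example of \cite{bg}. And, when the ratio $a/b$ is fixed, the maximum is exactly five if $a/b\le1$
and exactly seven if $a/b>1$ (Theorem \ref{th:sharp}). The proofs use the piecewise linear
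structure, and we make no claim about smooth sigmoids.

The paper is organized as follows. Section \ref{sec:2} fixes the notation and describes the
periodic solutions. The auxiliary concave-linear equation, obtained by continuing the
middle zone linearly downwards, accounts for those which do not visit the lower zone.
The device of splitting a concave-convex equation into a concave-linear one and a
linear-convex one appears in Due\~nas et al.~\cite{dno}; here, the two are exchanged by a symmetry.

Section \ref{sec:3} proves the bound five. We show that, in a suitable coordinate, the half-period
map has positive Schwarzian derivative. Using the sign of this derivative to control
periodic points is a classical idea: see Singer \cite{singer}, and Lloyd \cite{lloyd} for the
related third derivative formula for scalar equations.

In Section \ref{sec:4}, the transition map of the concave-linear equation, followed by
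the symmetry, provides a convex decreasing map whose 2-cycles encode all the nonsymmetric periodic solutions.
Two applications of Rolle's theorem reduce their count to comparing the values of an explicit
function at two visits to the upper zone, one longer and one shorter than a critical
duration. Section \ref{sec:5} contains this comparison, which is the core of the paper.
Section \ref{sec:6} completes the count, and constructs seven periodic solutions for every ratio $a/b>1$,
independently of \cite{hc}.

\section{Notation and preliminary results}\label{sec:2}
\subsection{Periodic solutions}
All the periodic solutions of \eqref{eq:main} have period $2\pi$, and they are ordered.
The Poincar\'e map is $C^1$, and its derivative along a solution $x$ is
\begin{equation}\label{eq:mult}
 \exp\big(2\pi b-(a+b)\,\mathrm{meas}\{t\in[0,2\pi]\mid |x(t)|>1\}\big)
\end{equation}
(see \cite[Section 2]{bcfo}). A periodic solution is {\em repulsive} if this number
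is greater than $1$. All the solutions are bounded as time increases.

If $x$ is a solution, so is its {\em reflection} $\tilde x(t):=-x(t+\pi)$. The
half-period map $x(0)\mapsto\tilde x(0)$ is decreasing, and hence there is a unique {\em symmetric}
solution $x_0=\tilde x_0$. We call {\em upper solutions} the periodic solutions $x>x_0$.
If there are $N$ of them, then there are $2N+1$ periodic solutions. An upper solution is
{\em of concave type} if $x\ge-1$, and {\em three-zonal} otherwise. Those of concave type solve the
concave-linear equation
\begin{equation}\label{eq:cl}
 x'=b\,x-(a+b)\max(x-1,0)+\mu\cos t\,.
\end{equation}
The next fact is known (see \cite{cfpt}).
\begin{lema}\label{le:cl}
Equation \eqref{eq:cl} has at most two periodic solutions. If it has two, the lower one is repulsive.
\end{lema}
\begin{proof}
The derivative of its Poincar\'e map is given by \eqref{eq:mult} with $x$ instead of $|x|$.
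The measure is nondecreasing with respect to $x(0)$, and strictly increasing while it belongs to
$(0,2\pi)$. So, the derivative is nonincreasing and takes the value $1$ at most once.
\end{proof}
If $\mu\le\sqrt{1+b^2}$, the periodic solution of $x'=bx+\mu\cos t$ stays in $[-1,1]$ and
agrees with $x_0$. Then, $x_0$ and all the upper solutions solve \eqref{eq:cl}, and
\eqref{eq:main} has at most three periodic solutions. From now on we assume
\begin{enumerate}[leftmargin=25pt,label=\textbf{h\arabic*}]
\item\label{h1} $\mu>\sqrt{1+b^2}$,
\end{enumerate}
so that no periodic solution stays in $[-1,1]$. We define
\[
\begin{gathered}
 \sigma:=a+b\,,\quad \nu:=\frac{a+b}2\,,\quad d:=\frac{a-b}2\,,\quad\kappa:=e^{b\pi},\quad
 T_*:=\frac{\pi b}{\sigma}\,,\quad c:=\frac b\mu\,,\\
 w(t):=c+\cos t\,,\quad \theta:=\arccos(-c)\in(\pi/2,\pi)\,,\quad \omega:=w'/w\,,\quad l:=d+\omega\,.
\end{gathered}
\]
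Note that $b(\pi-T_*)=aT_*$, that $w>0$ on $(-\theta,\theta)$, and that $w<0$ on $(\theta,2\pi-\theta)$.
Let $\phi$ and $\psi$ be given by
\begin{equation}\label{eq:phipsi}
 (1+a^2)\,\phi=aw-w'+c/a\,,\qquad (1+b^2)\,\psi=bw+w'+c/b\,,
\end{equation}
and let $\Phi(t):=e^{at}\phi(t)$ and $\Psi(t):=e^{-bt}\psi(t)$. Then, $\Phi'=e^{at}w$ and $\Psi'=-e^{-bt}w$,
condition \ref{h1} means that $\psi(\theta)<0$, and
\begin{equation}\label{eq:k}
 \sqrt{1+a^2}\,\phi(t)=k+\cos(t-\gamma)\,,\qquad k:=\frac{c\sqrt{1+a^2}}a\,,\quad\gamma:=\arccot a\,.
\end{equation}
The solutions of the linear equations of the upper and middle zones are, respectively,
\[
 1+\mu e^{-at}(\Phi(t)-h)\qquad\text{and}\qquad z_P(t):=1+\mu e^{bt}(P-\Psi(t))
\]
for constants $h$ and $P$. The reflection of $z_P$ is $z_{-\kappa P}$. The closing equations in the
next lemma also appear in \cite[Section 4]{bcfo}.
\begin{lema}\label{le:exc}
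\begin{itemize}[leftmargin=22pt]
\item[\rm(i)] If a periodic solution $x$ takes values greater and smaller than $1$, then
$\{x>1\}=(s,\tau)+2\pi\Z$, with $-\theta<s<\theta<\tau<2\pi-\theta$ and $\Phi(s)=\Phi(\tau)$.
We call $(s,\tau)$ the {\em excursion} of $x$.
\item[\rm(ii)] If $x$ is a three-zonal upper solution, then $x$ and $\tilde x$ have excursions
$(s_1,\tau_1)$ and $(s_2,\tau_2)$, with $\theta-\pi<s_1<s_2$, $\tau_2<\tau_1$, and
\[
 \Psi(s_2)=-\kappa\,\Psi(\tau_1)\,,\qquad\Psi(s_1)=-\kappa\,\Psi(\tau_2)\,.
\]
The same holds for $x_0$, with $s_1=s_2$ and $\tau_1=\tau_2$.
\end{itemize}
\end{lema}
\begin{proof}
(i) On a component $(s,\tau)$ of $\{x>1\}$, we have $\Phi>\Phi(s)=\Phi(\tau)$. So, it contains a local
maximum of $\Phi$, that is, a point of $\theta+2\pi\Z$. The inequalities follow from $\tau-s<2\pi$ and
$w(s)\ge0\ge w(\tau)$. They are strict since, at a local minimum of $\Phi$, the solution would
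touch $1$ from above, giving $\tau-s=2\pi$.

(ii) Since $x>\tilde x$, both take values greater than $1$ and smaller than $-1$, and their excursions are nested.
We have $x<-1$ on $(s_2,\tau_2)+\pi+2\pi\Z$, which yields $s_1>\tau_2-\pi>\theta-\pi$. On
$[\tau_1,s_2+\pi]$, $x=z_P$ with $P=\Psi(\tau_1)$, and hence $z_{-\kappa P}(s_2)=1$. This is the first
equality, and the second one is analogous.
\end{proof}

\subsection{An elementary property of $c+\cos t$}
In the next lemma, $c$ is any number in $(-1,1)$.
\begin{lema}\label{le:trig}
Let $t_0\in(0,\pi)$, and assume that $w=c+\cos$ is positive on $[t_0-\alpha,t_0+\alpha]$.
Set $m:=\sin t_0/w(t_0)$ and write
\[
 \log w(t_0+t)=K(t)-m\,t-\int_0^tD
\]
with $K$ and $D$ even. Then, on $(0,\alpha]$,
\begin{itemize}[leftmargin=22pt]
\item[\rm(i)] $K'<0$, and $D(t)/t^2$ is positive and increasing;
\item[\rm(ii)] if $c\ge0$, then $(K')^2\le D\,(D+m+1/m)$.
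\end{itemize}
\end{lema}
\begin{proof}
Let $X:=\cos t+c\cos t_0$. Then,
$\Pi:=w(t_0+t)\,w(t_0-t)=X^2-(1-c^2)\sin^2t_0$, and hence $X>0$ by continuity. Differentiating, we get
\[
 K'=-\frac{X\sin t}{\Pi}\,,\qquad
 D=\frac{\sin t_0\,(c\cos t+\cos t_0)}{\Pi}-m=\frac{m\,(1-\cos t)(X+1-c^2)}{\Pi}\,.
\]
Since $\Pi\le X^2$ and $X\le1+\cos t$,
\[
 \frac{D'}D=\cot\frac t2+\sin t\Big(\frac{2X}\Pi-\frac1{X+1-c^2}\Big)\ge\cot\frac t2+\tan\frac t2>\frac2t\,,
\]
which proves (i). Using $(D+m)^2-(K')^2=(\sin^2t_0-\sin^2t)/\Pi$, we obtain
\[
 D\,(D+m+1/m)-(K')^2=\frac{c\,(1-c^2)(1-\cos t)}{w(t_0)\,\Pi}\,,
\]
which proves (ii).
\end{proof}

\section{A range with at most five periodic solutions}\label{sec:3}
\begin{teor}\label{th:five}
If $a\le\max(b,\sqrt5)$, then every three-zonal upper solution is repulsive, and
\eqref{eq:main} has at most five periodic solutions.
\end{teor}
\begin{proof}
\textsc{Step 1.} We take a three-zonal upper solution and use the notation of Lemma \ref{le:exc}(ii).
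For $\tau\in[\tau_2,\tau_1]$, we define $s\in[s_1,s_2]$ by $\Psi(s)=-\kappa\Psi(\tau)$, and
$t_0:=\tau-\pi\in(-\pi/2,\pi/2)$. The function $z:=z_{\Psi(s)}$ satisfies $z(t_0)=-1$ and $z(s)=1$.
Let $V:=z'/\mu$, $Y:=e^{-bt}V$ and $j:=e^{-bt}\sin t$. Then, $Y'=-j$, and
\[
 Y_0:=Y(t_0)=e^{-bt_0}(\cos t_0-c)>0\,,\qquad Y_1:=Y(s)=e^{-bs}w(s)>0\,.
\]
Since $Y$ first increases and then decreases on $(-\pi,\pi)$, it is positive between $t_0$ and $s$.
So, $t_0<s$, $z$ increases on $[t_0,s]$, and $0<V\le c+\cos t$ there.

The map $R\colon h=\Phi(\tau)\mapsto\Phi(s)$ is a decreasing diffeomorphism of
$[h_1,h_2]:=[\Phi(s_1),\Phi(s_2)]$. We have $Y_1\,ds=Y_0\,dt_0$ and $dh=-e^{a\pi+\sigma t_0}Y_0\,dt_0$,
and hence $|R'|=e^{-a\pi+\sigma(s-t_0)}$. In particular, $R'(h_1)R'(h_2)$ is the number \eqref{eq:mult}.
The derivative of $|R'|^{-1/2}$ with respect to $h$ is a positive constant times
$e^{-\nu(s+t_0)}(1/Y_1-1/Y_0)$. The derivative of this last expression with respect to $t_0$ is
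\[
 \frac{Y_0}2\,e^{-\nu(s+t_0)}\big(\Lambda(s)-\Lambda(t_0)\big)\,,\qquad\text{where }
 \Lambda:=\frac{b-a}{Y^2}+\frac{2j}{Y^3}\,.
\]
We will prove that $\Lambda(s)>\Lambda(t_0)$. Then, $|R'|^{-1/2}$ is strictly concave, and comparing it
with its chord gives
\[
 h_2-h_1=\int_{h_1}^{h_2}|R'|<(h_2-h_1)\sqrt{R'(h_1)R'(h_2)}\,.
\]
That is, the solution is repulsive.
\smallskip

\textsc{Step 2.} Let $g(t):=\cos t-a\sin t=\sqrt{1+a^2}\,\sin(\gamma-t)$. On $[t_0,s]$,
\begin{equation}\label{eq:Lambda}
 \Lambda'=2e^{-2bt}\,Y^{-4}\,(Vg+3\sin^2t)\,.
\end{equation}
This is positive where $g\ge0$. If $a\le\sqrt5$, it is also positive where $g<0$, since there
$Vg+3\sin^2t>(1+\cos t)(3-2\cos t-a\sin t)\ge0$.
\smallskip

\textsc{Step 3.} We assume that $\sqrt5<a\le b$. If $t_0\le0$, then $\Lambda$ increases on
$[t_0,\min(s,0)]$ by \eqref{eq:Lambda}; and $\Lambda(s)>\Lambda(0)$ if $s>0$, because
$Y(s)<Y(0)$ and $j(s)>0$. So, we assume $t_0>0$, that is, $\tau>\pi$.

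Let us check that $\phi(\tau)\ge0$. Otherwise, $\Phi(s_1)\le\Phi(\tau)<0$. Since $\Phi$ increases on
$[-\theta,\theta]$ and $\phi(\gamma-\pi/2)>0$, we get $\theta-\pi<s_1<\gamma-\pi/2<0$. Hence,
$c<\sin\gamma$ and $k<1/a<1/2$. Now \eqref{eq:k} gives the contradiction
\[
 -1<\sqrt{1+a^2}\,\Phi(s_1)\le\sqrt{1+a^2}\,\Phi(\pi)=e^{a\pi}(k-\cos\gamma)<-1\,.
\]
Since $a\phi(\tau)=\sin\gamma\,\sin(\gamma-t_0)-V(t_0)$, we conclude that
\begin{equation}\label{eq:V0}
 t_0<\gamma\qquad\text{and}\qquad V(t_0)\le\sin\gamma\,\sin(\gamma-t_0)\,.
\end{equation}
Let $U:=s-t_0<\pi-t_0$ and $I:=\int_0^Ue^{(i-b)t}dt=|I|e^{i\delta}$. Since the weight $e^{-bt}$
decreases, $0<\delta<U/2$. The function $e^{bU}(\cos U-b\sin U)$ decreases on $[0,\pi]$, and hence
\[
 (1+b^2)(|I|^2-\operatorname{Im}I)=e^{-bU}(e^{-bU}+b\sin U-\cos U)\ge0\,.
\]
That is, $|I|\ge\sin\delta$. Therefore,
\[
 V(t_0)>e^{bt_0}(Y_0-Y_1)=|I|\sin(t_0+\delta)\ge\sin\delta\,\sin(t_0+\delta)\,.
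\]
The last expression increases with $\delta\in[0,(\pi-t_0)/2]$, and so \eqref{eq:V0} yields
$\delta<\gamma-t_0$. Finally, since $b\ge a$, $Y_1<Y_0$ and $j(s)>0$,
\[
\begin{split}
 \frac{Y_0^3}2\big(\Lambda(s)-\Lambda(t_0)\big)&\ge(b-a)(Y_0-Y_1)+j(s)-j(t_0)=\int_{t_0}^se^{-bt}g(t)\,dt\\
 &=\sqrt{1+a^2}\,e^{-bt_0}|I|\sin(\gamma-t_0-\delta)>0\,.
\end{split}
\]

\textsc{Step 4.} The three-zonal upper solutions lie below those of concave type, and
between two repulsive periodic solutions there is one which is not repulsive. So, there is at most
one three-zonal upper solution. By Lemma \ref{le:cl}, there are at most two of concave type and, if there
are two, there is no three-zonal one. Hence, $N\le2$.
\end{proof}

\section{A convex model for the half-period map}\label{sec:4}
In this section we assume \ref{h1} and $a>b$. Then, $T_*<\pi/2$, $k<1$, and
$\Phi(2\pi-\theta)<\Phi(-\theta)<0<\Phi(\theta)$. So, for each $s\in[-\theta,\theta]$ there is a unique
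$\tau\in[\theta,2\pi-\theta)$ with $\Phi(\tau)=\Phi(s)$. We parametrize these pairs by their length
$T=\tau-s\in[0,\bar T]$, and write $s(T)$ and $\tau(T)$. By \eqref{eq:k}, $\bar T>\pi$, and $\Phi$ is
positive and log-concave on $[s(T),\tau(T)]$ if $T<\pi$. On $(0,\bar T)$,
\begin{equation}\label{eq:ep}
 s'=-\frac1{1+\ep}\,,\qquad\tau'=\frac\ep{1+\ep}\,,\qquad\text{where }
 \ep(T):=\frac{\Phi'(s)}{|\Phi'(\tau)|}=e^{-aT}\frac{w(s)}{|w(\tau)|}\,.
\end{equation}
\begin{lema}\label{le:ep}
If $0<T<\pi$, then $\ep(T)<1$.
\end{lema}
\begin{proof}
Since $\phi(s)>\phi(\tau)>0$, we have $t_0:=(s+\tau)/2-\gamma\in(0,\pi)$. By Lemma \ref{le:trig}(i) applied to
$k+\cos$, the odd part of $\log\Phi$ around $(s+\tau)/2$ is strictly concave on $[0,T/2]$. It vanishes at
both endpoints, and hence its derivative at $T/2$ is negative: $\Phi'(s)+\Phi'(\tau)<0$.
\end{proof}
The function $P(T):=\Psi(s(T))$ increases from $P_0:=\Psi(\theta)<0$ to $\bar P:=\Psi(-\theta)$.
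We denote its inverse by $T(P)$, and set $T(P):=0$ for $P\le P_0$. We define $H$ on $(-\infty,\bar P]$ by
\[
 H(P):=-\kappa P\quad\text{if }P\le P_0\,,\qquad H(P(T)):=-\kappa\,\Psi(\tau(T))\,.
\]
Since $\Psi'=-e^{-\sigma t}\Phi'$,
\begin{equation}\label{eq:H}
 H'(P)=-e^{\sigma(T_*-T(P))}.
\end{equation}
So, $H$ is $C^1$, decreasing and convex. The function $E(P):=P+H(P)$ strictly decreases from $\infty$ until
$P_*:=P(T_*)$, and then it strictly increases. For $P\in[P_*,\bar P]$, let $\hat P\le P_*$ be the point with
$E(\hat P)=E(P)$, and let
\[
 \Delta(P):=\hat P-H(P)\,.
\]
The zeros of $\Delta$ in $(P_*,\bar P]$ are exactly the upper points of the 2-cycles of $H$, since
$H(H(P))-P=E(H(P))-E(P)$. For $0\le y<T_*$, we also define
\[
 J(y):=E(P(T_*+y))-E(P(T_*-y))\,,\qquad L(y):=\log\frac{r(T_*+y)}{r(T_*-y)}\,,
\]
where
\begin{equation}\label{eq:r}
 r(T):=e^{-\nu T}P'(T)=\frac{e^{ds-\nu\tau}\,w(s)}{1+\ep}\,.
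\end{equation}
\begin{prop}\label{pr:model}
\begin{itemize}[leftmargin=22pt]
\item[\rm(i)] The number of upper solutions is at most the number of zeros of $\Delta$ in $(P_*,\bar P]$.
\item[\rm(ii)] For $P>P_*$, $\Delta'(P)$ has the sign of $2T_*-T(P)-T(\hat P)$. If $\hat P>P_0$,
this is the sign of $J(T_*-T(\hat P))$.
\item[\rm(iii)] $J(0)=0$, and $J'(y)$ has the sign of $L(y)$.
\item[\rm(iv)] $r'/r=\big(\ep^2\,l(\tau)-l(s)\big)/(1+\ep)^2$.
\end{itemize}
\end{prop}
\begin{proof}
(i) An upper solution $x$ takes values greater than $1$, by \ref{h1} and $x>\tilde x$. It also takes values
smaller than $1$, since otherwise $x=1+\mu\phi$, and $\phi$ changes sign. Let $(s_1,\tau_1)$ be its excursion.
The number $P_1:=\Psi(s_1)>P_0$ determines $x$, and it suffices to check that it is the upper point of a
2-cycle. This is Lemma \ref{le:exc}(ii) if $x$ is three-zonal. Otherwise, $x=z_Q$ on $[\tau_1,s_1+2\pi]$, with
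$Q=\Psi(\tau_1)=\Psi(s_1+2\pi)=P_1/\kappa^2$. We have $z_Q\ge-1$ on this interval and $z_Q\ge1$ on
$[s_1+2\pi,\theta+2\pi]$. Therefore, $z_{-\kappa Q}(\theta)=-z_Q(\theta+\pi)\le1$. This means that
$H(P_1)=-\kappa Q\le P_0$, and hence $H(H(P_1))=\kappa^2Q=P_1$.

(ii) We have $\Delta'(P)=(1-H'(P)H'(\hat P))/(1+H'(\hat P))$, with negative denominator. So, \eqref{eq:H}
proves the first assertion. If $y=T_*-T(\hat P)$, then $J(y)=E(P(T_*+y))-E(P)$ has the sign of $T_*+y-T(P)$.

(iii) By \eqref{eq:H}, $J'(y)=2e^{\nu T_*}\sinh(\nu y)\,\big(r(T_*+y)-r(T_*-y)\big)$.

(iv) By \eqref{eq:ep}, $\ep'/\ep=-\nu-(l(s)+\ep\,l(\tau))/(1+\ep)$. Now we differentiate \eqref{eq:r}.
\end{proof}
The remaining analysis uses two more conditions:
\begin{enumerate}[leftmargin=25pt,label=\textbf{h\arabic*},start=2]
\item\label{h2} $a>\max(b,\sqrt5)$,
\item\label{h3} $b<1$ or $c\ge1/2$.
\end{enumerate}
The second one is automatic in the cases of interest.
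\begin{lema}\label{le:c}
Assume \ref{h1} and \ref{h2}. If $H$ exchanges $P(T_1)$ and $P(T_2)$ for some, possibly equal, $T_1,T_2>0$
with $T_1+T_2\le2T_*$, then \ref{h3} holds.
\end{lema}
\begin{proof}
Exchanging the indices if needed, we can assume that $s:=s(T_2)$ and $\tau:=\tau(T_1)$ satisfy
$U:=s+\pi-\tau\ge\pi-T_*$. We have $\psi(s)=-e^{bU}\psi(\tau)$, and $\phi>0$ on $[\theta,\tau]$.
Assume for contradiction that $b\ge1$ and $c<1/2$. Then, $\theta<2\pi/3$ and
$a\phi(5\pi/6)=c-a(\sqrt3a-1)/(2+2a^2)<0$, so that $\tau<5\pi/6$. The function $\psi$ is convex on
$[\theta,5\pi/6]$, and $b(1+b^2)\psi<(1-\sqrt3\,b)/2$ at both endpoints. Hence,
$-b\psi(\tau)>(\sqrt3-1)/(4b)$. Since $b\psi(s)<c+1<3/2$, we get
\[
 e^{\pi ab/(a+b)}\le e^{bU}<\frac{6b}{\sqrt3-1}<8.2\,b\,.
\]
If $b\ge2$, the left-hand side is at least $e^{\pi b/2}\ge e^\pi b/2>11\,b$. If $1\le b\le2$, then
$\pi\sqrt5\,b/(\sqrt5+b)-\log b$ increases, and its value at $1$ is greater than $2.17>\log8.2$. Both cases are
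contradictory.
\end{proof}

\section{An inequality between long and short excursions}\label{sec:5}
In this section we assume \ref{h1}-\ref{h3}, and we fix $y\in(0,T_*)$ with
\begin{equation}\label{eq:adm}
 H(P(T_*+y))\ge P_0\,.
\end{equation}
The goal is Theorem \ref{th:key}, which states that $L'(y)>0$ if $L(y)=0$. The subscripts $1$ and $2$
on $s$, $\tau$ and $\ep$ refer to the lengths $T_*+y$ and $T_*-y$. We write
\[
 s_1=s_0-\alpha\,,\quad s_2=s_0+\alpha\,,\quad\tau_2=\tau_0-\beta\,,\quad\tau_1=\tau_0+\beta\,.
\]
Then, $\tau_0-s_0=T_*$ and $0<s_0<\theta<\tau_0$; and $0<\beta<\alpha$ by Lemma \ref{le:ep}. We set
\[
 m:=-\omega(s_0)>0\,,\quad n:=\omega(\tau_0)\,,\quad p:=\nu\alpha\,,\quad q:=\nu\beta\,,\quad
 u:=\frac12\int_{s_1}^{s_2}l\,,\quad v:=\frac12\int_{\tau_2}^{\tau_1}l\,.
\]
Let $K$ and $D$ be provided by Lemma \ref{le:trig} for $t_0=s_0$. Then,
\begin{equation}\label{eq:u}
 d-m-\frac{D(\alpha)}3\le\frac u\alpha=d-m-\frac1\alpha\int_0^\alpha D<d-m\,.
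\end{equation}
\begin{lema}\label{le:apriori}
\begin{itemize}[leftmargin=22pt]
\item[\rm(i)] $n>2d$. In particular, $\tau_0<\pi$.
\item[\rm(ii)] If $m<1$, then $mn\ge1$.
\item[\rm(iii)] If $u>0$, then $mn\ge2$.
\item[\rm(iv)] If $u>0$, then $u+v\le p+q$.
\end{itemize}
\end{lema}
\begin{proof}
(i) By \ref{h2} and \ref{h3}, $T_*<\pi/3$ or $\theta\ge2\pi/3$. In both cases, $\theta-T_*>\pi/6>\gamma$.
So, $s_1>\theta-2T_*>2\gamma-\theta$, and \eqref{eq:k} gives $\phi(s_i)\ge\phi(\theta)$ for $i=1,2$. By log-concavity,
$\Phi(\tau_0)^2\ge\Phi(\tau_1)\Phi(\tau_2)=\Phi(s_1)\Phi(s_2)$, and hence
$\phi(\tau_0)\ge e^{-aT_*}\phi(\theta)$.

On the other hand, \eqref{eq:adm} gives $\Psi(\tau_0)\le\Psi(\tau_1)\le|\Psi(\theta)|/\kappa$. Since
$\tau_0-\theta<T_*$, we get $\psi(\tau_0)\le e^{-aT_*}|\psi(\theta)|$. Adding the equalities \eqref{eq:phipsi} at
$\theta$ shows that $(1+b^2)|\psi(\theta)|<(1+a^2)\phi(\theta)$. Therefore, at $\tau_0$,
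\[
 0<a(1+a^2)\,\phi-b(1+b^2)\,\psi=\sigma\,(2dw-w')\,.
\]
Since $w(\tau_0)<0$, this is $n>2d$. In particular, $\sin\tau_0>0$.
\smallskip

(ii) If $s_0\ge\pi/2$, then $w(s_0)\le\sin s_0$. So, $m<1$ implies $s_0<\pi/2$. Let
$\chi:=\pi/2-T_*=\pi d/\sigma$, so that $\tau_0+\chi=s_0+\pi/2<\pi$. On $(\theta,\pi)$,
$(1/\omega)'=1+w\cos t/\sin^2t\ge1$. Hence,
\begin{equation}\label{eq:n}
 \frac1n+\chi\le\frac1{\omega(s_0+\pi/2)}=\frac{\sin s_0-c}{\cos s_0}=m-\frac{c\,(1-m)}{\cos s_0}\le m-c\,(1-m)\,,
\end{equation}
which proves (ii).
\smallskip

(iii) By \eqref{eq:u}, $d>m$. We first check that
\begin{equation}\label{eq:alt}
 \text{either}\quad T_*<\pi/4\ \text{ and }\ m>1\,,\qquad\text{or}\quad c\ge1/2\,.
\end{equation}
The identity $\sin s_0\sin(\theta-s_0)-w(s_0)\cos(\theta-s_0)=c\,(1-\cos(\theta-s_0))$ shows that
$m\ge\cot(\theta-s_0)>\cot T_*$. If $b<1$, then $T_*\cot T_*<T_*d=b\,(\pi/2-T_*)<\pi/2-T_*$. The concave function
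$T\cot T$ agrees with $\pi/2-T$ at $\pi/4$ and $\pi/2$. So, $T_*<\pi/4$, and \eqref{eq:alt} follows from \ref{h3}.

If $m\ge1$, then $mn>2m^2\ge2$ by (i). Assume for contradiction that $m<1$ and $mn<2$. Then, $c\ge1/2$, and
\eqref{eq:n} gives $0<\chi<m-1/2\le m^2/2$. Since $a=d\,(1+\pi/(2\chi))$, we get $am>1/4+\pi$.
Let $\xi:=\pi/2-s_0$, so that $\pi-\tau_0=\xi+\chi<\pi/2$ and $c<\cos(\xi+\chi)$. Then,
$1/m=(c+\sin\xi)/\cos\xi<1+\tan\xi$ and $\tan(\xi+\chi)\ge\chi\,(1+\tan\xi)$. Hence,
\[
 \frac c{\sin\tau_0}<\cot(\xi+\chi)<\frac m\chi<\frac d\chi<\frac{2a}\pi\,.
\]
By \eqref{eq:phipsi} and $\phi(\tau_0)>0$, we have $a|w(\tau_0)|<\sin\tau_0+c/a<(1+2/\pi)\sin\tau_0$. So, $n>3a/5$ and
$mn>(3/5)(1/4+\pi)>2$, a contradiction.
\smallskip

(iv) Let us check that, for every pair $(s,\tau)=(s(T),\tau(T))$ with $s\in[s_1,s_2]$,
\begin{equation}\label{eq:point}
 \omega(s)+\ep\,\omega(\tau)\le\frac2\pi\,(\theta-s)\,.
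\end{equation}
Let $M$ be the maximum of $\sin t$ on $[s,\theta]$. If $\tau<\pi$, then $\Phi(s)=\Phi(\tau)$ and $w'=-\sin t$ give
\[
 e^{-aT}\frac{w(s)^2}{2M}\le e^{-aT}\int_s^\theta w\le\int_\theta^\tau|w|\le\frac{w(\tau)^2}{2\sin\tau}\,.
\]
That is, $\ep\,\omega(\tau)\le M/w(s)$, and this is trivial if $\tau\ge\pi$. So, the left-hand side of
\eqref{eq:point} is at most $(M-\sin s)/w(s)$. This is $0$ if $s\ge\pi/2$, and it is at most
$\tan(\pi/4-s/2)\le(2/\pi)(\pi/2-s)$ if $0\le s<\pi/2$. If $s<0$, then $T_*>\pi/4$, and \eqref{eq:alt} gives
$c\ge1/2$, $\theta\ge2\pi/3$ and $s>\theta-\pi\ge-\pi/3$. In this case, $w(s)\ge1$, and the bound is at most
$1+\sin|s|\le4/3+2|s|/\pi$. This proves \eqref{eq:point}.

Finally, $d\tau=-\ep\,ds$, $\theta-s_0<T_*$ and $\sigma>2$. Integrating \eqref{eq:point}, we get
\[
 u+v\le d\,(\alpha+\beta)+\frac{2\alpha T_*}\pi\le(d+b)(\alpha+\beta)=p+q\,.\qedhere
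\]
\end{proof}

\begin{teor}\label{th:key}
Assume \ref{h1}-\ref{h3}, and let $y\in(0,T_*)$ satisfy \eqref{eq:adm}. If $L(y)=0$, then $L'(y)>0$.
\end{teor}
\begin{proof}
\textsc{Step 1.} We first rewrite the assertion. Since $|w(\tau_0+t)|=-c+\cos(\pi-\tau_0-t)$ and $\tau_0<\pi$,
Lemma \ref{le:trig}(i) gives
\[
 \log|w(\tau_0+t)|=\tilde K(t)+n\,t+\int_0^t\tilde D\,,
\]
where $\tilde K$ and $\tilde D$ are even, and $\tilde D$ is positive and increasing on $(0,\beta]$. In particular,
\begin{equation}\label{eq:v}
 0<d+n\le v/\beta\le d+n+\tilde D(\beta)\,.
\end{equation}
Let $G:=-K'(\alpha)>0$ and $\eta:=-\beta\tilde K'(\beta)>0$. Then,
\[
 l(s_0\mp\alpha)=d-m-D(\alpha)\pm G\,,\qquad l(\tau_0\mp\beta)=d+n+\tilde D(\beta)\pm\eta/\beta\,.
\]
We set $A:=q+u$, $B:=p+v>0$ and $\bar\ep:=\sqrt{\ep_1\ep_2}$. By \eqref{eq:ep}, $\ep_2/\ep_1=e^{2A+2B}$. By
\eqref{eq:r}, $L(y)=0$ means that $(1+\ep_2)/(1+\ep_1)=e^{2A}$. These two equalities give
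\begin{equation}\label{eq:AB}
 \bar\ep=\sinh A/\sinh B\,,
\end{equation}
and hence $A>0$. Lemma \ref{le:ep} yields $e^{2A}<2$, that is, $C:=\coth A>3$. By Proposition \ref{pr:model}(iv),
\[
 (1+\ep_1)(1+\ep_2)\,L'(y)=\bar\ep^2\big(e^{-2B}l(\tau_1)+e^{2B}l(\tau_2)\big)-\big(e^{2A}l(s_1)+e^{-2A}l(s_2)\big)\,.
\]
Dividing by $2\sinh^2\!A$, we see that $L'(y)>0$ is equivalent to $\mathcal S<\mathcal T$, where
\[
\begin{split}
 \mathcal S&:=(d-m-D(\alpha))(1+C^2)+2\,G\,C\,,\\
 \mathcal T&:=(d+n+\tilde D(\beta))(1+\coth^2B)+\frac{2\eta}\beta\coth B\,.
\end{split}
\]
Lemma \ref{le:trig}(ii), the arithmetic-geometric mean inequality and $C^2>8$ give
\[
 2\,G\,C\le\frac{C^2}2D(\alpha)+2\Big(D(\alpha)+m+\frac1m\Big)\le\frac23(1+C^2)D(\alpha)+2m+\frac2m\,.
\]
So, \eqref{eq:u} and \eqref{eq:v} yield
\begin{equation}\label{eq:ST}
 \mathcal S\le\frac u\alpha\,(1+C^2)+2m+\frac2m\,,\qquad
 \mathcal T\ge\frac v\beta\,(1+\coth^2B)+\frac{2\eta}\beta\coth B\,.
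\end{equation}

\textsc{Step 2.} We assume that $u\le0$. Recall that $m<d-u/\alpha$ and $1+C^2>10$. If $m\ge1$, then
$\mathcal S\le10u/\alpha+4m\le4d$. If $m<1$, then $\mathcal S\le2d+2/m$. In both cases,
Lemma \ref{le:apriori}(i)-(ii) gives $\mathcal S\le2(d+n)<\mathcal T$.
\smallskip

\textsc{Step 3.} From now on, $u>0$. Lemma \ref{le:apriori}(i) and (iii) give $n\ge d/2+3/(2m)$, and hence
\[
 \frac{2u}\alpha+2m+\frac2m\le2d+\frac2m\le\frac43\,(d+n)\le\frac{4v}{3\beta}\,.
\]
In addition, $1+C^2\le2+1/A^2$, $1+\coth^2B\ge5/3+1/B^2$ and $\coth B\ge1/B$. We substitute these bounds in
\eqref{eq:ST} and multiply by $\alpha q=\beta p$. With $X:=u/A$ and $Z:=v/B$, both in $(0,1)$, it suffices to prove that
\begin{equation}\label{eq:goal}
 X(1-X)<Z(1-Z)(1+B^2/3)+2\eta\,(1-Z)\,.
\end{equation}
Assume first that $X\le Z$. Then, $X\le1-Z$. This is clear if $v\le p$. If $v>p$, Lemma \ref{le:apriori}(iv)
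gives $u<q<p$ and $uv\le u\,(p+q-u)\le pq$, which is the same inequality. So, $X(1-X)\le Z(1-Z)$, and
\eqref{eq:goal} holds.
\smallskip

\textsc{Step 4.} It remains to consider $X>Z$, that is, $u>qv/p$. We use the equality
$\int_{s_1}^{s_2}\Phi'=\int_{\tau_2}^{\tau_1}|\Phi'|$. Let $S(x):=\sinh x/x$. Since $\Phi'$ is log-concave on
$[s_1,s_2]$,
\[
 \int_{s_1}^{s_2}\Phi'\ge2\alpha\sqrt{\Phi'(s_1)\Phi'(s_2)}\;S(p+u)\,.
\]
The function $|w|$ is concave on $[\tau_2,\tau_1]$, and so $e^{\tilde K}$ is concave, being the geometric mean of two
concave functions. Hence, $e^{\tilde K(\beta t)}\le e^{\tilde K(\beta)}(1+\eta(1-t))$ for $t\in[0,1]$.
The odd part of $\log|\Phi'(\tau_0+\beta t)|$ is nonnegative and convex on $[0,1]$, and hence at most $(q+v)t$. Therefore,
\[
\begin{split}
 \int_{\tau_2}^{\tau_1}|\Phi'|&\le2\beta\sqrt{\Phi'(\tau_1)\Phi'(\tau_2)}\int_0^1(1+\eta(1-t))\cosh((q+v)t)\,dt\\
 &\le2\beta\sqrt{\Phi'(\tau_1)\Phi'(\tau_2)}\;(1+\eta/2)\,S(q+v)\,,
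\end{split}
\]
by Chebyshev's integral inequality. So, $\bar\ep\,p\,S(p+u)\le q\,(1+\eta/2)\,S(q+v)$. By \eqref{eq:AB}, this reads
\[
 1-X\ge\frac{1-Z}{(1+\eta/2)\,F}\,,\qquad\text{where } F:=\frac{S(p+v)\,S(q+v)}{S(p+u)\,S(q+u)}\,.
\]
Let us check that $\log F\le vB^2/(3p)$. This is obvious if $u\ge v$. Otherwise, $(\log S)'(x)\le x/3$ gives
\[
 3\log F\le(v-u)(p+q+u+v)\le\frac vp\,(p-q)(p+q+2v)\le\frac vp\,B^2.
\]
Hence, $1-X\ge(1-Z)(1-\eta/2-vB^2/(3p))$. Since $(1-Z)\,v/p=Z$, we get
\[
 X\le Z\,(1+B^2/3)+(1-Z)\,\eta/2\,.
\]
Multiplying by $1-X<1-Z$ proves \eqref{eq:goal}.
\end{proof}

\section{The maximum number of periodic solutions}\label{sec:6}
\begin{teor}\label{th:seven}
For all $a,b,\mu>0$, equation \eqref{eq:main} has at most seven periodic solutions.
\end{teor}
\begin{proof}
By Section \ref{sec:2} and Theorem \ref{th:five}, we can assume \ref{h1} and \ref{h2}. By
Proposition \ref{pr:model}(i), it suffices to exclude the existence of four zeros $Q_1<Q_2<Q_3<Q_4$ of $\Delta$ in
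$(P_*,\bar P]$. We assume that they exist, and take zeros $C_i\in(Q_i,Q_{i+1})$ of $\Delta'$ for $i=1,2,3$.

Let $P^\sharp$ be the value of $P$ for which $\hat P=P_0$, with $P^\sharp:=\infty$ if there is none.
For $P\ge P^\sharp$, $\Delta'(P)$ has the sign of $2T_*-T(P)$, and hence it vanishes at most once.
So, $C_2<P^\sharp$. One of the zeros of $\Delta$ in $[Q_1,Q_2]$ satisfies $\Delta'\ge0$, and therefore
Proposition \ref{pr:model}(ii) and Lemma \ref{le:c} ensure \ref{h3}.

Let $Q:=\min(Q_3,P^\sharp)>C_2$. If $P^\sharp<Q_3$, then $\Delta$ increases on $[P^\sharp,C_3]$. So, in any case,
$\Delta(Q)\le0$, and hence $H(C_2)>H(Q)\ge\hat Q\ge P_0$.

For $i=1,2$, let $y_i:=T(C_i)-T_*=T_*-T(\hat C_i)$. Then, $0<y_1<y_2<T_*$ and $J(0)=J(y_1)=J(y_2)=0$. By
Proposition \ref{pr:model}(iii), $L$ has two zeros in $(0,y_2)$. But \eqref{eq:adm} holds for all $y\le y_2$,
since $H(C_2)>P_0$. So, Theorem \ref{th:key} shows that $L'>0$ at every zero of $L$ in $(0,y_2)$, and there is
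at most one. This contradiction completes the proof.
\end{proof}

\begin{teor}\label{th:sharp}
Let the ratio $a/b$ be fixed. The maximum number of periodic solutions of \eqref{eq:main} as $b$ and $\mu$ vary in
$(0,\infty)$ is
\begin{itemize}[leftmargin=22pt]
\item[\rm(i)] five, if $a/b\le1$;
\item[\rm(ii)] seven, if $a/b>1$.
\end{itemize}
\end{teor}
\begin{proof}
Note that $T_*$ depends only on the ratio.

(i) According to \cite[Theorem 2]{bcfo}, the interval $(1/\cos(T_*/2),\,T_*/\sin T_*)$ is nonempty and, for each
$\mu$ in it, there are exactly five periodic solutions if $b$ is small enough. The upper bound is Theorem \ref{th:five}.
\smallskip

(ii) By Theorem \ref{th:seven}, it suffices to find parameters with three upper solutions.
We use $(b,c)$ as parameters, and evaluate $s$, $\tau$ and $\ep$ at $T_*$.
\smallskip

\textsc{Step 1.} The expression $\Delta(P_*)=e^{-bs}(\psi(s)+e^{aT_*}\psi(\tau))$ and Lemma \ref{le:ep} make sense for
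$0\le c\le b/\sqrt{1+b^2}$. That lemma gives $W:=w(s)+e^{aT_*}w(\tau)<0$. For $c=0$, \eqref{eq:phipsi} yields
$(1+b^2)\psi=\sigma w-(1+a^2)\phi$, and so $\Delta(P_*)<0$. At the other endpoint, $\psi\ge0$ and $\Delta(P_*)>0$.
Differentiating $\Phi(s)=\Phi(s+T_*)$ with respect to $c$, we get
\[
 \partial_cs=\frac{e^{aT_*}-1}{a\,(w(s)-e^{aT_*}w(\tau))}>0\,,\qquad
 \partial_c\big(\Delta(P_*)\big)=e^{-bs}\Big(\frac{1+e^{aT_*}}b-W\partial_cs\Big)>0\,.
\]
So, $H(P_*)=P_*$ for a unique value $c=c(b)$, which is analytic in $b>0$. We take this value.
By Lemma \ref{le:exc}(ii) and the uniqueness of the fixed point of $H$, the excursion of $x_0$ is $(s,\tau)$.
By \eqref{eq:H}, $H(P_*)>-\kappa P_*$, and hence $P_*>0$ and $\psi(\tau)<0$. And Lemma \ref{le:c} ensures \ref{h3}
whenever $a>\sqrt5$.
\smallskip

\textsc{Step 2.} The analytic function $\rho(b):=\ep^2l(\tau)-l(s)$ has the sign of $L'(0)$.
If $a\le\sqrt5$, Step 2 of the proof of Theorem \ref{th:five}, applied to $x_0$, gives
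$2\rho(b)=Y_1^2\,(\Lambda(s)-\Lambda(t_0))>0$.

Now let $b\to\infty$. Adding the equalities \eqref{eq:phipsi} at $\tau$, we get
\[
 \sigma\,|w(\tau)|\ge\frac{\sigma c}{ab}-(1+a^2)\,e^{-aT_*}\phi(s)\,,
\]
with $c\ge1/2$. So, eventually $|w(\tau)|\ge1/(4ab)$, and $\ep^2l(\tau)\to0$ by \eqref{eq:ep}. In addition,
$\phi(\tau)>0$ gives $|w(\tau)|<2/a$ and $\tau<\pi+\gamma$, and hence $\tau-\theta\to0$. Therefore, $\theta-s\to T_*$,
$w(s)$ stays away from $0$, and $l(s)\to\infty$. We conclude that $\rho(b)<0$ for large $b$.
\smallskip

\textsc{Step 3.} Let $b_0:=\inf\{b\mid\rho(b)<0\}$. Then, \ref{h2} holds near $b_0$, and $\rho>0$ on an
interval with right endpoint $b_0$, by analyticity. Since $H(P_*)>0>P_0$, there is $y_0\in(0,T_*)$ such that
\eqref{eq:adm} holds for all $y\le y_0$ and all $b$ near $b_0$. For $b$ slightly smaller than $b_0$, we have $L'(0)>0$, and
Theorem \ref{th:key} gives $L>0$ on $(0,y_0)$. So, for $b=b_0$, $L\ge0$ on $(0,y_0)$, and in fact $L>0$ by the same theorem.
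By Proposition \ref{pr:model}, $\Delta>0$ just to the right of $P_*$ for $b=b_0$.

We fix a time $t^*\in(\tau-\pi,s)$, and use $P$ as a coordinate for $x(t^*)=z_P(t^*)$. Since $x_0$ crosses
$\pm1$ transversally, $H$ is the map $x(t^*)\mapsto\tilde x(t^*)$ on a fixed interval around $P_*$, for all the
parameters near $(b_0,c(b_0))$. In this interval, we fix $Q>P_*$ with $\Delta(Q)>0$.

Now we take $b$ close to $b_0$ with $\rho(b)<0$, and $c=c(b)$. Then, $\Delta(Q)>0$ still holds, and $\Delta<0$ at some
point of $(P_*,Q)$. Next we increase $c$ slightly. Both inequalities persist, and $\Delta(P_*)$ becomes positive
by Step 1. So, $\Delta$ has two zeros in $(P_*,Q)$, which provide two upper solutions. Finally, $H(Q)<\hat Q$ implies
$H(H(Q))-Q=E(H(Q))-E(\hat Q)>0$. Hence, the iterates of $Q$ under the Poincar\'e map increase. Since they are bounded,
they converge to a fixed point greater than $Q$, which provides a third upper solution.
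\end{proof}

\end{document}
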